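\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}

\title{The Structure of Peano Continua with a Generic Chain}
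\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximal chain of subcontinua is \emph{generic} if the homeomorphisms of the ambient space move it over a comeager set of chains. We prove that if a Peano continuum has a generic chain, then each of its cyclic elements is graph-like, and is cut by finite sets into arbitrarily small pieces with two boundary points. It follows that such a continuum has finite length in a suitable metric, and that the circle is the only one without cut points. This extends a theorem of Basso, Codenotti and Vaccaro, which concerns three families of continua without locally separating points. Conversely, every finite graph embeds in a Peano continuum with a generic chain.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{Peano continuum}, that is, a compact, connected, locally connected metrizable space, which we assume to have more than one point. A \emph{chain} on $X$ is a maximal family of subcontinua linearly ordered by inclusion. Chains form a compact metrizable space $\Phi(X)$ on which $\Homeo(X)$ acts, and a chain is \emph{generic} if its orbit is comeager.

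Generic chains exist on the arc and the circle \cite{BCV} and, by a theorem of Rosado Silva and Vejnar \cite{RV}, on the generalized Wa\.zewski dendrites. Gutman, Tsankov and Zucker \cite{GTZ} showed that there are none on closed manifolds of dimension at least $3$ or on the Hilbert cube. The most general negative result in the literature is due to Basso, Codenotti and Vaccaro \cite[Theorem 1.2]{BCV}. They rule out a generic chain when $X$ has no locally separating points and, in addition, has a locally non-planar open subset, or a planar open set containing a simple closed curve which is not locally separating, or a circular covering.

We remove the additional conditions, and we allow locally separating points. For spaces which no single point disconnects, this yields a complete answer.

\begin{theorem}\label{thm:circle}
The circle is the only Peano continuum without cut points which has a generic chain.
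\end{theorem}

This includes the sphere and the projective plane, which were left open in \cite{GTZ,BCV}. We derive it from a structure theorem which makes no assumption on $X$ at all.

A \emph{cyclic element} of $X$ is a maximal nondegenerate subcontinuum with no cut points of its own. An \emph{edge} of a continuum is a component of the set of points with a neighborhood homeomorphic to $\R$. A continuum is \emph{graph-like} if the complement of its edges is totally disconnected (see \cite{EGP}). Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $X$ be a Peano continuum with a generic chain, and let $Q$ be a cyclic element of $X$. Then:
\begin{enumerate}
\item $Q$ is graph-like;
\item for every $\eta>0$ there is a finite $F\sub Q$ such that each component of $Q\setminus F$ has diameter less than $\eta$ and exactly two boundary points in $Q$.
\end{enumerate}
\end{theorem}

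A Peano continuum without locally separating points is its own cyclic element and has no edges, so item (1) contains the theorem of \cite{BCV}. It also gives an obstruction which, unlike those of \cite{GTZ,BCV}, persists in every larger space.

\begin{corollary}\label{cor:length}
A Peano continuum with a generic chain has finite one-dimensional Hausdorff measure with respect to some compatible metric.
\end{corollary}

Such a space therefore has a basis of open sets with finite boundary, and all of its subcontinua are locally connected. It cannot even contain a Sierpi\'nski gasket.

In the other direction, no finite graph is an obstruction, and ``graph-like'' cannot be replaced by ``a finite graph'' in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:examples}
Every finite connected graph without cut points is a cyclic element of a Peano continuum with a generic chain. So is some continuum which is not a finite graph.
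\end{theorem}

For $3$-connected graphs the two results meet.

\begin{corollary}\label{cor:3conn}
A $3$-connected graph admits a continuous injection into a Peano continuum with a generic chain if and only if it is finite.
\end{corollary}

As in \cite{GTZ,BCV}, our starting point is Rosendal's criterion for the existence of a comeager orbit. While \cite{BCV} translates it into a statement about walks on partitions, we translate it into one about finite trees in $X$ (Theorem~\ref{thm:criterion}). We then build pairs of trees such that no small homeomorphism carries either of them into the other, even approximately.

In the locally non-planar case the two trees wind in opposite directions. This idea is from \cite{GTZ}, and its combination with the disjoint arcs property is from \cite{BCV}. Locally separating points can make winding impossible, since a chain may be forced through them and so block every route. Most of the proof therefore rests on a different device, which counts the paths that close up with the tree to form an essential loop.

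The conditions of Theorem~\ref{thm:main} are not sufficient: the theta graph satisfies them, yet has no generic chain by Theorem~\ref{thm:circle}. We do not obtain a classification in the presence of cut points.

\begin{question}
Which dendrites have a generic chain? Which graph-like continua are cyclic elements of Peano continua with a generic chain?
\end{question}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:trees} the criterion in terms of trees. Section~\ref{sec:absence} treats cyclic elements whose locally separating points are not dense. Theorem~\ref{thm:main} is proved in Section~\ref{sec:structure} and its consequences in Section~\ref{sec:consequences}. The examples of Theorem~\ref{thm:examples} are in Appendix~\ref{sec:examples}.

\section{Peano Continua and Cyclic Elements}\label{sec:prelim}

We fix a compatible geodesic metric $d$ on $X$ \cite{Bing}, and write $N_r(A)$ for the open $r$-neighborhood of $A$. A \emph{$\delta$-map} is a continuous map from a subset of $X$ to $X$ which moves each point less than $\delta$. A \emph{$\delta$-homeomorphism} is a $\delta$-map belonging to $\Homeo(X)$.

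Connected open subsets of a Peano continuum are arcwise connected, and each point has arbitrarily small neighborhoods which are Peano continua. A set is \emph{locally separating} if its removal disconnects some connected open set. The space $\Phi(X)$ carries the iterated Hausdorff metric. The \emph{root} of a chain is the point common to all of its members. Every nested family of subcontinua is contained in a chain \cite[\S14]{IN}.

\begin{fact}[Rosendal, see {\cite[Proposition 3.2]{BMT}}]\label{fact:rosendal}
$X$ has a generic chain if and only if the action of $\Homeo(X)$ on $\Phi(X)$ is topologically transitive and the following holds. For every $\eps>0$, every nonempty open $\bU\sub\Phi(X)$ has a nonempty open subset $\bV$ such that, for all nonempty open $\bW_0,\bW_1\sub\bV$, some $\eps$-homeomorphism $h$ satisfies $h\cdot\bW_0\cap\bW_1\ne\emptyset$.
\end{fact}

\begin{fact}[{\cite[Chapter IV]{W42}}]\label{fact:cyclic}
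\mbox{}
\begin{enumerate}
\item Cyclic elements are Peano continua, any two share at most one point, and only finitely many have diameter above a given positive bound. Two points lie in a common cyclic element if and only if no point separates them.
\item If $Q$ is a cyclic element, each component of $X\setminus Q$ has a single boundary point. Collapsing each component to this point defines a retraction $\pi_Q\colon X\to Q$, and $\pi_Q[K]=K\cap Q$ for every continuum $K$ meeting $Q$.
\item In a Peano continuum without cut points, two closed sets with at least two points each are joined by two disjoint, possibly degenerate, arcs.
\end{enumerate}
\end{fact}

We call the boundary points in (2) the \emph{gates} of $Q$. An arc with both ends in $Q$ lies in $Q$. For small $\eps$, every $\eps$-homeomorphism preserves $Q$ and commutes with $\pi_Q$.

\begin{lemma}\label{lem:local}
Let $\beta$ be a nowhere dense arc in a cyclic element $Q$. Every open $U\sub Q$ meeting $\beta$ contains a Peano continuum $C$ without cut points whose interior in $Q$ contains a subarc of $\beta$.
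\end{lemma}

\begin{proof}
Take a Peano continuum $P\sub U$ whose interior in $Q$ contains a subarc $\beta_0$ of $\beta$. Let $C$ be a cyclic element of $P$ containing a subarc of $\beta_0$ if there is one, and let $C=\beta_0$ otherwise. Each component of $P\setminus C$ has one boundary point in $P$. Indeed, in the second case two such points would produce a simple closed curve sharing an arc with $\beta_0$. By local connectedness, only finitely many of these components have diameter above a given positive bound.

Since $Q$ has no cut points, the closure of each component meets the boundary of $P$ in $Q$. So only finitely many components come near $\beta_0$, and all but finitely many points of $C\cap\beta_0$ are interior to $C$ in $Q$. As $\beta$ is nowhere dense, this also excludes the case $C=\beta_0$.
\end{proof}

An interior point $p$ of an arc $\alpha$ is a \emph{pinch} of $\alpha$ if some punctured neighborhood of $p$ is the disjoint union of two open sets, the \emph{sides}, such that $\alpha$ arrives at $p$ through one and leaves through the other. For an arc in $Q$, a pinch relative to $Q$ is a pinch relative to $X$: pull back the sides by $\pi_Q$ and add the open set $\pi_Q^{-1}(p)\setminus\{p\}$ to either of them.

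\section{Trees in Peano Continua}\label{sec:trees}

A \emph{tree} is a finite topological tree $T\sub X$ with a distinguished point, its \emph{root}. The arc in $T$ from $x$ to $y$ is $T[x,y]$. We say that $T'$ \emph{extends} $T$, and write $T\le T'$, if $T\sub T'$ and the roots agree. Two trees are \emph{close} if they are close in the Hausdorff metric and their roots are close. If $T$ meets a cyclic element $Q$, it leaves $Q$ at finitely many gates, its \emph{exits}.

We use the following remarks throughout.
\begin{itemize}
\item Finitely many disjoint trees which meet an arcwise connected set $U$ can be joined into one tree by adding arcs in $U$, one at a time.
\item There is a retraction $\rho_T\colon X\to T$. It barely moves the points near $T$, and it maps any path from $x$ to $y$ onto a superset of $T[\rho_T(x),\rho_T(y)]$.
\item If $p$ is a pinch of an arc in $T$, then all trees close to $T$ contain $p$, because $p$ separates two points of $T$ in a neighborhood of $T$.
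\end{itemize}

\subsection{A necessary condition for a generic chain}

\begin{definition}
A \emph{plan} is a finite sequence of pairs of open sets $O_i\sub N_i$, with $N_0\sub N_1\sub\dots\sub N_n$. A set with a distinguished root \emph{follows} the plan if, for each $i$, it contains a path in $N_i$ from the root to $O_i$. A \emph{cone} is the set of all trees following a given plan, provided it is nonempty.
\end{definition}

A set which follows a plan contains a tree which does. To see this, add for $i=0,\dots,n$ an arc in $N_i$ from $O_i$ to the part already built, which itself lies in $N_i$.

\begin{lemma}\label{lem:cones}
Let $\cT$ be a cone and $T\in\cT$.
\begin{enumerate}
\item Every extension of $T$ belongs to $\cT$.
\item If $\delta$ is small and $g\colon T\to X$ is a $\delta$-map, then $g[T]$ contains a tree of $\cT$, rooted at the image of the root.
\item There are subcones of $\cT$ each of whose members extends a tree of $\cT$ which is as close to $T$ as we wish.
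\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear, and (2) follows from the preceding remark. For (3), intersect all sets of the plan with $N_\delta(T)$. Put in front a pair $(B,B)$, with $B$ a small ball around the root. Then append the pairs $B\sub N_\delta(T)$, for $B$ in a finite cover of $T$ by small balls. Given a tree following the new plan, take the union of the witnessing arcs.
\end{proof}

\begin{definition}
Trees $A,B$ are \emph{$\eps$-comparable} if, arbitrarily close to them, there are trees $A',B'$ such that $h[A']\le B'$ or $h[B']\le A'$ for some $\eps$-homeomorphism $h$. An \emph{$\eps$-cone} is a cone any two of whose members are $\eps$-comparable.
\end{definition}

\begin{theorem}\label{thm:criterion}
If $X$ has a generic chain, then every cone contains an $\eps$-cone, for every $\eps>0$. If $\eps>\diam X$, then any two trees are $\eps$-comparable.
\end{theorem}

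\begin{proof}
Given a cone, let $\bU$ be the nonempty open set of chains which have, for each $i$, a member contained in $N_i$ and meeting $O_i$. Let $\bV\sub\bU$ be given by Fact~\ref{fact:rosendal}, and fix $\cC\in\bV$ and members of $\cC$ witnessing $\cC\in\bU$. For small $\delta$, choose members $K_0\sub\dots\sub K_m=X$ of $\cC$ which include these witnesses, with $K_0$ a singleton and consecutive terms at distance less than $\delta$. Consider the plan which lists, for $j=0,\dots,m$, the pairs $B\sub N_\delta(K_j)$, where $B$ runs through a finite cover of $K_j$ by $\delta$-balls centered in $K_j$. It defines a cone $\cT$.

Each $T\in\cT$ has subtrees $T_0\le\dots\le T_m\le T$ with $T_j$ within $2\delta$ of $K_j$. Any chain which has the same root as $T$ and contains $T_0,\dots,T_m,T$ is within $4\delta$ of $\cC$. So, if $\delta$ is small, $T$ belongs to the given cone and is a member of a chain in $\bV$ with the same root.

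Let $A,B\in\cT$. The chains in $\bV$ with root near that of $A$ and a member near $A$ form a nonempty open set, and likewise for $B$. Some $\eps$-homeomorphism $h$ carries a chain of the first kind to one of the second. Their members $K$ near $A$ and $K'$ near $B$ then satisfy $h[K]\sub K'$ or $h^{-1}[K']\sub K$; say the former. Take a tree $A'$ very close to $K$, rooted at the root of the first chain, and extend $h[A']$ to a tree $B'$ very close to $K'$.

The last statement follows in the same way from topological transitivity.
\end{proof}

Our constructions of incomparable pairs will be symmetric, so each time we refute only one of the two inclusions.

\subsection{Bridges}

For a continuous $f$ with values in $\R/\Z$ and a path $\beta$ in its domain, let $\Delta(\beta)\in\R$ be the increment of a real lift of $f\circ\beta$. Along a path in a tree, the increment equals that along the arc joining the ends. As a tree is a finite union of small arcs, increments are bounded on the paths which lie in a fixed tree and in a fixed compact subset of the domain.

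Now let $f$ be defined on all of $X$. Then $f$ has a real lift on a neighborhood of each tree.

\begin{definition}
A path $\beta$ from $x\in T$ to $y\in T$ is a \emph{$T$-bridge} if $\Delta(\beta)\neq\Delta(T[x,y])$.
\end{definition}

\begin{lemma}\label{lem:bridges}
Let $\beta$ be a $T$-bridge.
\begin{enumerate}
\item $\beta$ is a bridge for every extension of $T$.
\item Some subpath of $\beta$ is a $T$-bridge which meets $T$ only at its ends.
\item If $T'$ is close to $T$, then $\beta$, prolonged to $T'$ by short geodesics, is a $T'$-bridge.
\item If $\eps$ is small, depending only on $f$, then $h\circ\beta$ is an $h[T]$-bridge for every $\eps$-homeomorphism $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear. Let $\varphi$ lift $f$ near $T$ and let $\psi$ lift $f\circ\beta$. The function $\psi-\varphi\circ\beta$ is continuous, integer-valued and nonconstant on the compact set $\beta^{-1}(T)$, so it jumps across some complementary interval. This gives (2). Item (3) holds because $\varphi$ also computes increments in $T'$, and (4) because $f\circ h$ is homotopic to $f$.
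\end{proof}

Fix a tree $T$ and $c>0$ such that $f$ has a lift $\varphi$ on $N_{3c}(T)$. Relative to these data, a tree $B$ is \emph{tame} on a closed set $L$ if $B\cap L\sub N_c(T)$ and $\Delta(B[x,y])=\varphi(y)-\varphi(x)$ for all $x,y\in B\cap L$.

\begin{lemma}\label{lem:tame}
The tree $T$ is tame on $L$. Tameness on $L$ is preserved by extensions which add no point of $L$, and by passing to a sufficiently close tree. If $B$ is tame on $L$, every $B$-bridge in $L$ has a point at distance greater than $c$ from $B\cap L$, and hence has diameter greater than $c$.
\end{lemma}

\begin{proof}
The statements about $T$ and about extensions are clear. If $B$ is tame, some lift of $f$ near $B$ agrees with $\varphi$ on $B\cap L$, hence on an open set $U$ with $B\cap L\sub U\sub N_c(T)$. Trees close to $B$ meet $L$ inside $U$, so they are tame. Finally, a $B$-bridge in $L$ cannot stay in $N_{3c}(T)$, since its increment would then be computed by $\varphi$.
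\end{proof}

\section{Absence of Generic Chains}\label{sec:absence}

This section is devoted to the following statement. The gates of $Q$ may well be dense in $Q$, so we cannot apply the results of \cite{BCV} to $X$.

\begin{theorem}\label{thm:dense}
Let $Q$ be a cyclic element of $X$. If the locally separating points of $Q$ are not dense in $Q$, then $X$ has no generic chain.
\end{theorem}

By Bing's brick partition theorem \cite{Bing}, there is a nonempty, connected, uniformly locally connected open $O\sub Q$ whose closure $P$ contains no locally separating point of $Q$. The set $\Bd(O)$ does not locally separate $P$ \cite[Proposition 2.5]{MOT}, so $P$ is a Peano continuum without locally separating points. After shrinking $O$, either $P$ is planar or it has no nonempty planar open subset. If $P$ is planar and nowhere dense in the plane, it is a Sierpi\'nski carpet \cite{W58}. Hence one of the following holds:
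\begin{enumerate}
\item[(a)] $P$ has no nonempty planar open subset;
\item[(b)] $Q$ has an open subset homeomorphic to the plane;
\item[(c)] $Q$ contains a copy of the standard carpet $\Sigma\sub[0,1]^2$, with $\Sigma\cap(0,1)^2$ open in $Q$.
\end{enumerate}
In each case we assume that $X$ has a generic chain and contradict Theorem~\ref{thm:criterion}.

\subsection{Locally non-planar open subset}

In case (a), $P$ has the disjoint arcs property: any two paths in $P$ can be uniformly approximated by disjoint ones \cite[Theorem 1]{KP}. By the usual Baire category argument, every map from a finite disjoint union of trees to $P$ is then a uniform limit of embeddings.

Let $\gamma\sub O$ be a simple closed curve. Choose $r>0$ so small that some $z\in O$ lies outside $L=\Cl(N_{5r}(\gamma))$ and that a homeomorphism $\gamma\to\R/\Z$ extends to a map $f\colon L\to\R/\Z$. Choose $\eps<r/2$ such that pointwise $2\eps$-close paths in $L$ have increments differing by less than $1$. Let $\cT$ be an $\eps$-cone and let $T\in\cT$ contain $z$. Fix an arc $\zeta\sub O$ from $z$ to $\gamma$, and for $k\in\Z$ let $\sigma_k$ be $\zeta$ followed by $k$ turns around $\gamma$.

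For any $\delta>0$ there are a $\delta$-map $g\colon T\to X$ and an injective path $\sigma$, pointwise $\delta$-close to $\sigma_k$, with disjoint images. Indeed, as points of $O$ are not locally separating, we can first move $\sigma_k$ off the exits of $T$. Then $T\cap\sigma_k$ has a neighborhood $Y$ in $T$ which is a finite union of trees contained in $O$. Approximate the inclusion of $Y$, together with $\sigma_k$, by an embedding of $Y\sqcup[0,1]$. Extend it to $T$ using short geodesics near the finitely many boundary points of $Y$, and the identity elsewhere.

By Lemma~\ref{lem:cones}, $g[T]$ contains a tree of $\cT$ through $g(z)$. Join $\sigma$ to it by a short arc near $z$, outside $L$, and call the result $T_k\in\cT$. There is $M$, depending only on $T$ and $\zeta$, such that for $k>0$ and small $\delta$, every path $\beta$ in $T_k\cap N_{4r}(\gamma)$ which starts outside $N_r(\gamma)$ satisfies
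\[
\Delta(\beta)\ge -M,\qquad\text{and}\qquad \Delta(\beta)\ge k-M\ \text{ if $\beta$ ends near the end of }\sigma .
\]
Indeed, $\beta$ lies either in $g[T]$ or in $\sigma$. In the first case it is close to the path $\rho_T\circ\beta$ in $T\cap L$. In the second case it starts in the portion of $\sigma$ which approximates $\zeta$. The opposite inequalities hold for $T_{-k}$.

Let $k>2M+2$ and suppose that $h[A']\le B'$, with $A'$ close to $T_k$, $B'$ close to $T_{-k}$ and $h$ an $\eps$-homeomorphism. Take an arc in $A'$ from near $z$ to near the end of $\sigma$, and let $\beta$ be its part after the last point at distance $3r$ from $\gamma$. Retracting $\beta$ to $T_k$ gives $\Delta(\beta)\ge k-M-1$. Retracting $h\circ\beta$ to $T_{-k}$ gives $\Delta(\beta)\le M+1$, a contradiction.

\subsection{Open subset homeomorphic to the plane}

In case (b), identify the open set with $\mathbb C$. For a tree $T$ meeting $Q$, let $e(T)\in T$ be the image of its root under $\pi_Q$. We wind around this point. The \emph{angle} of a path about $p$ is the increment of $\arg(z-p)/2\pi$ along it.

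Choose $\eps$ so that $\eps$-homeomorphisms preserve $Q$ and move the points of $\{|z|\le4\}$ by less than $1/100$ in the Euclidean metric. Take an $\eps$-cone $\cT$ whose roots all project into $\{|z|<1/10\}$. Let $T\in\cT$ contain a point with $|z|>4$, and put $p=e(T)$.

Write $T$ as a finite union of arcs issuing from the root, beginning with arcs $\alpha_i\sub N_i$, $i\le n$, which witness the plan of $\cT$. Run through these arcs in order until the first time a point with $|z-p|=1$ is reached, and let $S$ be the subtree covered so far. For each $i$, either $\alpha_i\sub S$ or $S\sub N_i$.

Choose a closed topological disk $D\sub\{|z-p|<2\}$ with $S\cap Q$ in its interior. Take it so close to $S\cap Q$ that it lies in every $N_i$ containing $S$, and that $D\setminus S$ contains no exit of $T$ and no end of an $\alpha_i$. Let $E\sub D\setminus S$ be a closed collar of $\Bd(D)$, so thin that one of its radial segments $\lambda$ lies in $\{|z-p|>1\}$. Let $\tau$ be a Dehn twist of $Q$ supported in $E$. Then
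\[
T_k=\tau^k[T\cap Q]\cup(T\setminus Q)
\]
is a tree which follows the plan, for each $k\in\Z$.

Consider a path $\beta$ in $T_k\cap\{|z|\le4\}$ from outside $D$ to $D\setminus E$. Let $u$ be the radial coordinate of $E$, equal to $0$ outside $D$ and to $1$ on $D\setminus E$. The path $\tau^{-k}\circ\beta$ lies in $T$, so its angle about $p$ is bounded until $u$ first equals $1$. Up to that time, and for the appropriate direction of $\tau$, the angle of $\beta$ therefore differs from $k\,u(\beta)$ by an amount bounded independently of $k$ and $\beta$. Angles of paths in $E\setminus\lambda$ are also bounded. By considering the last visit to $\lambda$ before $u$ equals $1$, we find a constant $M$ such that for all large $k$:
\begin{quote}
some initial part of $\beta$ avoids $D\setminus E$ and ends on $\lambda$, and along it the angle stays above $-M$ and ends above $k-M$.
\end{quote}
The same holds for $T_{-k}$, with the signs reversed.

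Let $k>2M+3$ be large, and suppose that $h[A']\le B'$, with $A',B'$ close to $T_k,T_{-k}$. Put $e=e(A')$, so that $h(e)=e(B')$. Both points are close to $p$. Let $\beta$ be an arc in $A'\cap\{|z|\le 3\}$ from the circle $|z|=3$ to $e$. Let $\theta(s)$ be the angle of $\beta$ about $e$ up to time $s$, and let $\theta'(s)$ be that of $h\circ\beta$ about $h(e)$. Retract the two arcs to $T_k\cap Q$ and $T_{-k}\cap Q$, and let $s$ be the time at which the shorter of the two initial parts ends. Then
\[
\theta(s)-\theta'(s)\ge k-2M-2>1\qquad\text{and}\qquad|\beta(s)-e|>1/2 .
\]

On the other hand, consider $z\mapsto (h(z)-h(e))/(z-e)$ on $\{|z|\le4\}\setminus\{e\}$. This function is close to $1$ on the annulus where $|z-e|\ge1/2$. So its argument has a continuous branch on the whole punctured disk which is close to $0$ on that annulus. Hence $|\theta(s)-\theta'(s)|<1$, a contradiction.

\subsection{Open subset of the Sierpi\'nski carpet}

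In case (c), call the boundaries of the squares removed from $[0,1]^2$ \emph{rims}. They are exactly the simple closed curves in $\Sigma\cap(0,1)^2$ which do not locally separate $Q$. Choose two rims $R_0,R_1$, if possible each containing at most one gate. Let $L_0,L_1$ be small disjoint closed neighborhoods of them in $X$.

There is a map to $\R/\Z$, defined on the plane minus the centers of the two squares, which has degrees $1$ and $-1$ around these centers and is constant off $(0,1)^2$. Restrict it to $\Sigma$, extend it to $Q$ by a constant, and compose with $\pi_Q$. This gives $f\colon X\to\R/\Z$. For small $\eps$, every $\eps$-homeomorphism preserves $Q$, $R_0$, $R_1$ and bridges, and takes rims near $R_i$ to rims in $L_i$.

\medskip
\textbf{Case 1:} each $R_i$ contains at most one gate. Choose $p_i\in R_i$, equal to the gate if there is one, and a closed side $J_i$ of $R_i$ missing $p_i$. Let $\alpha_i\sub\Sigma\cap L_i$ be a short segment perpendicular to $J_i$, starting at an interior point of $J_i$. Let $\Pi_i\supseteq\alpha_i$ be the rectangle with base $J_i$ and twice the height of $\alpha_i$. We take $\eps$ so small that, for each $\eps$-homeomorphism $h$, the arc $h^{-1}[\alpha_i]$ starts on $J_i$, stays in $\Pi_i$, and ends above half the height of $\alpha_i$.

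Any $\eps$-cone contains a tree $T$ with $T\cap R_i=\{p_i\}$ for $i=0,1$. Indeed, $R=R_0\cup R_1$ is nowhere dense and not locally separating in $Q$. So two points of a connected open subset of $Q$ are joined in it by a path which meets $R$ at most at its ends. Take a tree of the cone through $p_0,p_1$, and finely subdivide its part in $Q$, with $p_0,p_1$ and the exits among the vertices. Move the other vertices off $R$, reconnect them by such paths, and apply Lemma~\ref{lem:cones}.

We extend $T$ inside $L_i$ in $k$ steps, always meeting $R_i$ only at $p_i$. At each step, take a small connected neighborhood $V$ of $p_i$ in $Q$ which misses $\Pi_i$ and contains no bridge of the current tree. The carpet contains squares concentric with $R_i$ and arbitrarily close to it. On a very close one, take an arc which starts in $V$, follows $R_i\setminus\{p_i\}$ until just after crossing $\Pi_i$, and misses the current tree. Join it to the tree within $V$, avoiding $R_i\setminus\{p_i\}$. We go clockwise and counterclockwise in alternate steps, each time closer to $R_i$. Call the result $A_i$.

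The tree $A_i$ crosses $\Pi_i$ in $k$ new parallel segments near $J_i$. A path in $\Sigma\cap\Pi_i$ between two consecutive ones is a bridge, since they are reached from $p_i$ in opposite directions and $f$ has degree $\pm1$ on $R_i$. A tree $A'$ close to $A_0$ contains $k$ arcs in $Q$ which cross $\Pi_0$ near these segments, and they have the same property.

Suppose that $h[A']\le B'$, with $B'$ close to $A_1$. The arc $h^{-1}[\alpha_0]$ meets these $k$ arcs one after another, so $\alpha_0$ contains $k-1$ non-overlapping $B'$-bridges. But $B'$ is tame on $L_0$, relative to $T$ and a constant $c$ independent of $k$. By Lemma~\ref{lem:tame} these bridges have diameter greater than $c$, which is impossible for large $k$.

\medskip
\textbf{Case 2:} all rims but at most one contain two or more gates. Take $T$ in an $\eps$-cone, meeting both $R_i$. Choose $k$ disjoint squares in $\Sigma$, concentric with $R_i$ and close to it, and extend $T$ near $R_i$ so that it meets each of them at least twice. As $f$ has nonzero degree on them, they contain $k$ disjoint arcs $\beta_j$ which are bridges and meet the tree only at their ends.

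Let $C_j$ be pairwise disjoint small square subcarpets such that $C_j$ contains a subarc of $\beta_j$, misses the tree and the other bridges, and carries a lift of $f$. Choose a rim in $C_j$ with two gates $u_j,v_j$. By Fact~\ref{fact:cyclic}(3), two disjoint arcs in $C_j$ join the first and last points of $\beta_j$ in $C_j$ to $\{u_j,v_j\}$. Add to the tree these arcs, the two end portions of $\beta_j$ leading to them, and short arcs from $u_j$ and $v_j$ into $X\setminus Q$. The result is a tree $A_i\sub T\cup L_i$.

Every tree close to $A_i$ contains $u_j$ and $v_j$, and has as a bridge an arc of the rim between them. Thus if $h[A']\le B'$, with $A',B'$ close to $A_0,A_1$, then $k$ distinct rims in $L_0$ contain $B'$-bridges. By Lemma~\ref{lem:tame} they have diameter greater than a constant $c$ independent of $k$. This is impossible for large $k$, and Theorem~\ref{thm:dense} is proved.

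\section{The Structure of Cyclic Elements}\label{sec:structure}

\emph{Throughout this section, $X$ has a generic chain.} By Theorem~\ref{thm:dense}, the locally separating points of each cyclic element are dense in it.

\subsection{Trees with many pinches}

\begin{lemma}[Pinching]\label{lem:pinch}
Let $I$ be empty, or a closed nowhere dense subset of a cyclic element $Q_0$. For every cone $\cT$ and $\eta>0$ there are $S\in\cT$, a finite $F\sub S\setminus I$ and an open $U\supseteq S$ such that:
\begin{enumerate}
\item $U\setminus F$ is the disjoint union of open sets $U_1,\dots,U_m$ of diameter less than $\eta$;
\item all trees close to $S$ belong to $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that any arc $\alpha$ can be altered, in an arbitrarily small ball around one of its interior points, so as to have a pinch outside $I$. Passing to a subarc, assume that $\alpha$ misses $I$ or lies in $Q_0$. If a point separates the ends of $\alpha$ in $X$, it is such a pinch. Otherwise $\alpha$ lies in a cyclic element $Q$, in which $I\cap Q$ is nowhere dense. If $\alpha$ has interior in $Q$, it again has such a pinch.

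If not, Lemma~\ref{lem:local} gives a small Peano continuum $C$ without cut points, whose interior in $Q$ contains a subarc of $\alpha$. Let $x,y$ be the first and last points of $\alpha$ in $C$. Let $p\notin I\cup\{x,y\}$ be a locally separating point of $Q$ interior to $C$. Since $C\setminus\{p\}$ is connected, some simple closed curve $\gamma\sub C$ passes from one side of $p$ to the other. Join $\{x,y\}$ to $\gamma$ by two disjoint arcs in $C$, and connect their ends along $\gamma$ through $p$. If one of them ends at $p$, continue along $\gamma$ on the side opposite to that of its arrival. This gives an arc in $C$ from $x$ to $y$ with a pinch at $p$, which we substitute in $\alpha$.

Now take $T\in\cT$. Decrease $\eta$ so that Lemma~\ref{lem:cones}(2) applies to $2\eta$-maps on $T$. Altering finitely many short disjoint arcs of $T$, we obtain a tree $S$, an $\eta$-map of $T$ onto $S$, and a finite set $F\sub S\setminus I$ of pinches such that the components $S_j$ of $S\setminus F$ have diameter less than $\eta$. We arrange that $F$ contains neither branch points nor the root.

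Enlarge $S_j$ by adding, at each adjacent $p\in F$, the part of a small closed ball around $p$ which lies on the side of $S_j$. The enlarged sets are disjoint and closed in $X\setminus F$. Let $U_j$ be small disjoint open neighborhoods of them in $X\setminus F$. Then $U=F\cup\bigcup_jU_j$ is open and satisfies (1).

The sets $U_j$ are attached along $F$ in the same tree pattern as the $S_j$. So a tree $S'$ close to $S$ contains $F$, and its part in $U_j$, together with the adjacent points of $F$, is a subtree. Map $\Cl(S_j)$ into this subtree, fixing the points of $F$ and sending root to root. This yields a $2\eta$-map $T\to S'$, so $S'\in\cT$.
\end{proof}

A tree is \emph{$\eta$-fine} if it meets every arc of diameter greater than $\eta$. It then meets every continuum of diameter greater than $\eta$.

\begin{proposition}\label{prop:fine}
For every $\eta>0$, every cone has a subcone consisting of $\eta$-fine trees.
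\end{proposition}

\begin{proof}
Let $r=\eta/100$. Say that $T$ \emph{blocks} $x$ if no arc in $X\setminus T$ joins $N_r(x)$ to a point at distance $20r$ from $x$. A tree blocking all points of a finite $r$-net is $\eta$-fine. So it suffices to show that every cone has a subcone of trees blocking a given $x$.

Suppose that some cone has no such subcone. Let $\eps=r/10$, and take in it an $\eps$-cone $\cT$ whose members are all $r$-dense in $X$. Apply Lemma~\ref{lem:pinch} to $\cT$ and $r/10$ to get $S,F,U$. Writing $|y|=d(x,y)$, put
\[
Z_0=\{|y|<7r\},\quad L_0=\{|y|<9r\},\quad L_1=\{|y|>11r\},\quad Z_1=\{|y|>13r\}.
\]
Call a subset of a tree \emph{spread} if the arc between any two of its points has diameter greater than $r$.

We claim that for all $i<2$ and $k$ there is $A_i\in\cT$, contained in $U\cup L_i$, with a spread set of $k$ points in $Z_i$. For $k=0$ take $S$. Given such a tree for $k$, all close trees lie in $U\cup L_i$ and have such a spread set, as one sees by retracting. By Lemma~\ref{lem:cones}(3) and our assumption, one of these close trees belongs to $\cT$ and does not block $x$. Its complement contains an arc $\sigma$ which lies in and crosses the shell $2r\le|y|\le6r$ if $i=0$, or $14r\le|y|\le18r$ if $i=1$. Attach $\sigma$ to the tree by an arc of length at most $r$. One end of $\sigma$ is at distance at least $2r$ from the attaching point, and can be added to the spread set. This proves the claim.

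Let $k>|F|+1$ and suppose that $h[A']\le B'$, with $A',B'$ close to $A_0,A_1$. Then $B'\sub U\cup L_1$ has $k$ points within $\eps$ of $Z_0$, and the arcs between them have diameter greater than $r-2\eps$. Near these points $B'$ lies in $U$, so each of them is joined to $F$ by an arc of $B'$ of diameter at most $r/10$. Two of them are joined to the same point of $F$, a contradiction.
\end{proof}

\subsection{Cyclic elements are graph-like}

\begin{theorem}\label{thm:graphlike}
Every nondegenerate subcontinuum of a cyclic element $Q$ has nonempty interior in $Q$.
\end{theorem}

This proves Theorem~\ref{thm:main}(1). Indeed, the interior contains an arc, which in turn has nonempty interior and therefore meets an edge.

\begin{proof}
Suppose that $I\sub Q$ is a nondegenerate nowhere dense continuum. Choose disjoint nondegenerate subcontinua $I_0,I_1$ of $I$, and two disjoint nondegenerate subcontinua in each of them. Let $\eta$ be less than the diameters and mutual distances of these four. Apply Lemma~\ref{lem:pinch} to a cone of $\eta$-fine trees, obtaining $S$, $F$ and $U=F\cup\bigcup_jU_j$. Every tree close to $S$ meets each $I_i$ in two different sets $U_j$.

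Choose $s>0$ with $N_{2s}(F)\sub U\setminus I$. The function equal to $j\cdot\min\{1,d(x,F)/s\}$ on $U_j$, and to $0$ on $F$, is continuous on $U$. Modulo $1$ it extends to a map $f\colon X\to\R/\Z$ which vanishes off $N_s(F)$. By Lemma~\ref{lem:cones}(3) there is a cone $\cT_0$ such that every $T\in\cT_0$ has points
\[
a_i,b_i\in T\cap I_i\quad\text{with}\quad\Delta(T[a_i,b_i])\neq0\qquad(i=0,1).
\]
Choose $r>0$ such that the sets $L_i=\Cl(N_{6r}(I_i))$ are disjoint and $f$ vanishes on them. Let $\eps<r$ be as in Lemma~\ref{lem:bridges}(4), and let $\cT\sub\cT_0$ be an $\eps$-cone of $r$-fine trees. Fix $T\in\cT$, and a constant $c<r$ with which to define tameness relative to $T$.

\begin{claim}
For all $i<2$ and $k$, some extension $T_i\sub T\cup N_r(I_i)$ of $T$ has $k$ pairwise disjoint bridges which are arcs in $O=Q\cap N_r(I_i)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that an extension has such bridges $\beta_1,\dots,\beta_m$, where $m\ge0$. We may assume that they meet it only at their ends. We choose an interior point $x_j$ of each $\beta_j$. If $\beta_j\not\sub I_i$, take $x_j\notin I_i$. Otherwise, by Lemma~\ref{lem:local}, take $x_j$ in the interior of a Peano continuum $C_j\sub O$ without cut points, with the $C_j$ disjoint from each other and from the other bridges.

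Remove from $O$ the points of the first kind, and consider the component containing $I_i$. It contains every $C_j$. It stays connected when we also remove the points of the second kind, since $C_j\setminus\{x_j\}$ is a connected punctured neighborhood of $x_j$. So some arc $\beta\sub O$ joins $a_i$ to $b_i$ and avoids all $x_j$. It is a bridge because $f$ vanishes on $O$.

Extend the tree along each $\beta_j$ from both ends, leaving out a short arc around $x_j$ which misses $\beta$. These $m$ short arcs and $\beta$ are disjoint bridges.
\end{proof}

Fix $k$ so large that $X$ does not contain $k$ disjoint balls of radius $c$. Take $T_i$ as in the claim, and $\eta'<r/2$ such that its bridges are more than $3\eta'$ apart. By Lemma~\ref{lem:cones}(3), Proposition~\ref{prop:fine} and Lemma~\ref{lem:pinch}(2), there are $\tilde T_i\in\cT$ very close to $T_i$ and $S_i\ge\tilde T_i$ such that all trees close to $S_i$ are $\eta'$-fine.

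As $\tilde T_i$ is $r$-fine, the components of $S_i\setminus\tilde T_i$ have diameter at most $r$. Let $A_i\in\cT$ be the union of $\tilde T_i$ with those components which meet $N_{4r}(I_i)$. We reached $A_i$ from $T$ by two extensions inside $L_i$ and one small perturbation. Hence $A_i$ is tame on $L_{1-i}$.

Let $A'$ be close to $A_0$. By adding arcs near the discarded components, and so outside $N_{3r}(I_0)$, we can extend $A'$ to a tree close to $S_0$. Therefore $A'$ meets every arc in $N_{3r}(I_0)$ of diameter greater than $\eta'$. By Lemma~\ref{lem:bridges}, $A'$ has $k$ bridges in $N_{2r}(I_0)$ which are more than $2\eta'$ apart and meet $A'$ only at their ends. Their interiors lie in distinct components of $X\setminus A'$, since any arc joining two of them begins with a subarc in $N_{3r}(I_0)$ of diameter greater than $\eta'$.

Suppose that $h[A']\le B'$, with $B'$ close to $A_1$. By Lemma~\ref{lem:bridges}, $B'$ has $k$ bridges in $N_{3r}(I_0)$ whose interiors lie in distinct components of $X\setminus B'$. Since $B'$ is tame on $L_0$, Lemma~\ref{lem:tame} shows that each of these components contains a ball of radius $c$. This contradicts the choice of $k$.
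\end{proof}

\subsection{Pieces with two boundary points}

We now prove Theorem~\ref{thm:main}(2). We may assume that $Q$ is not a circle. As $Q$ has no cut points, each edge is then an open arc with two distinct ends, and these are locally separating. Graph-like continua have a basis of open sets with finite boundary \cite{EGP}.

There are finitely many edges whose removal leaves components of diameter less than $\eta$, since otherwise a limit of large components would be a nondegenerate continuum missing all edges. Let $F_0$ be the set of their ends. Let $H$ be the group of homeomorphisms of $X$ which preserve $Q$ and fix $F_0$ pointwise. It contains all $\eps$-homeomorphisms, for some $\eps>0$. Let $Z\supseteq F_0$ be the set of locally separating points of $Q$ with finite $H$-orbit.

\begin{lemma}\label{lem:orbits}
There are finitely many arcs $\alpha_i$, with open neighborhoods $N_i$, such that all but finitely many points of $Z$ separate the ends of some $\alpha_i$ in $N_i$.
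\end{lemma}

\begin{proof}
Let $\cT$ be an $\eps$-cone of trees meeting $Q$. Suppose that $T_0,T_1\in\cT$ miss points $z_0,z_1\in Z$, respectively, from different orbits. As $Q\setminus\{z_i\}$ is arcwise connected, $T_i$ extends to a tree $A_i$ which misses $z_i$ and has a pinch at each point of $H\cdot z_{1-i}$. All trees close to $A_i$ contain $H\cdot z_{1-i}$ and miss $z_i$, so $A_0,A_1$ are not $\eps$-comparable. Hence all points of $Z$ outside one finite orbit belong to every tree of $\cT$.

Let $\alpha_i\sub N_i$ witness the plan for some tree of $\cT$. If $z$ is not an end of any $\alpha_i$ and separates the ends of no $\alpha_i$ in $N_i$, then $X\setminus\{z\}$ follows the plan, so some tree of $\cT$ misses $z$.
\end{proof}

Let $F$ be finite with $F_0\sub F\sub Z$, and let $W$ be a component of $Q\setminus F$. There are finitely many such components, as each has at least two boundary points. For $a\in\Bd(W)$, an \emph{$a$-cut} is a relatively open $A\sub\Cl(W)$ with $a\in A$ and $\Cl(A)\cap\Bd(W)=\{a\}$. Its \emph{size} is the cardinality of its boundary $\partial A$ in $\Cl(W)$. The next lemma adapts the standard uncrossing argument for minimum cuts in graphs.

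\begin{lemma}\label{lem:cuts}
If $W$ has at least three boundary points, then some $z\in Z\cap W$ belongs to no cut of size one.
\end{lemma}

\begin{proof}
Let $k_a$ be the least size of an $a$-cut, so $1\le k_a<\infty$. Since
\[
|\partial(A\cup B)|+|\partial(A\cap B)|\le|\partial A|+|\partial B|,
\]
the $a$-cuts of size $k_a$ are closed under finite unions. Their union $M_a$ has at most $k_a$ boundary points, because a connected neighborhood of such a point meets $\partial A$ for all large enough $A$ in the family.

Choose $a$ with $k_a$ least. Suppose that $M_a$ is dense, hence cofinite, in $\Cl(W)$. Take two other points $b,b'\in\Bd(W)$, and small cuts $B,B'$ around them with disjoint closures and with finite boundaries contained in $M_a$. Some $a$-cut $A$ of size $k_a$ contains these boundaries. Then $B\setminus\Cl(A)$ and $B'\setminus\Cl(A)$ are cuts whose boundaries are disjoint subsets of $\partial A$. So $k_a\ge k_b+k_{b'}$, which is absurd.

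Thus $W$ contains a boundary point $z$ of $\Cl(M_a)$. As $\partial M_a$ is finite, $z$ is locally separating. The elements of $H$ which fix $F$ pointwise and preserve $W$ form a subgroup of finite index, which preserves $\partial M_a$. Hence $z\in Z$.

If $k_a\ge2$, there are no cuts of size one. If $k_a=1$, then $\partial M_a=\{z\}$, and $z$ lies in no $a$-cut of size one. Suppose that $z$ lies in a $b$-cut $B$ with $b\ne a$ and $\partial B=\{y\}$. The set $M_a\cup\{z\}$ is connected and meets both $B$ and its complement, so $y\in M_a$. Then $M_a\cup B$ is clopen in $\Cl(W)$ and misses a third point of $\Bd(W)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
As long as $Q\setminus F_n$ has a component $W_n$ with at least three boundary points, choose $z_n\in W_n$ by Lemma~\ref{lem:cuts} and put $F_{n+1}=F_n\cup\{z_n\}$. If this process stops, we conclude by subdividing the finitely many edges chosen at the start. Suppose that it does not.

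By Lemma~\ref{lem:orbits}, a subsequence of $(z_n)$ is monotone along some $\alpha=\alpha_i$ and consists of points separating its ends in $N=N_i$. For terms $x,w$ of this subsequence, let $V(x,w)$ be the component of $(N\cap Q)\setminus\{x,w\}$ which contains the open subarc of $\alpha$ between them. Its only boundary points in $N$ are $x$ and $w$, and non-overlapping subarcs give disjoint sets. By local connectedness, the diameters of such disjoint sets tend to zero.

We can therefore choose four consecutive terms $x,x',y,w$ such that $V=V(x,w)$ has the following properties. Its closure lies in every $N_j$ for which it meets $\alpha_j$. Moreover, its closure misses the exceptional points of Lemma~\ref{lem:orbits} and the $\pi_Q$-images of the ends of all $\alpha_j$. Then $\Bd(V)=\{x,w\}$, and any $\alpha_j$ which meets $V$ crosses it from $x$ to $w$. Consequently each point of $Z\cap V$ separates $x$ from $w$ in $\Cl(V)$, as otherwise every $\alpha_j$ could be rerouted around it within $N_j$. These points thus lie on $\alpha$, and in the order from $x$ to $w$ each separates, in $\Cl(V)$, the earlier ones from the later ones.

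Write $y=z_m$, so that $x,x'\in F_m$ and $w\notin F_m$. Let $b\in V$ be the last point of $F_m$ before $y$, and let $b'$ be the first point of $F_m\cup\{w\}$ after $y$. The component $G\sub V$ of $Q\setminus(F_m\cup\{w\})$ containing $y$ has boundary $\{b,b'\}$. If $b'\ne w$, then $W_m=G$ has only two boundary points. So $b'=w$, and $w\in W_m$.

Any other component of $W_m\setminus\{w\}$ has both $w$ and a point of $F_m$ in its boundary. If it met $V$, it would lie in $V$ and bypass $y$, which is impossible. Hence $\Cl(W_m)\cap V=G\cup\{b\}$. This is a $b$-cut with boundary $\{w\}$ which contains $z_m$, contrary to the choice of $z_m$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
The circle has a generic chain \cite[Appendix A]{BCV}. Suppose that $X$ has a generic chain and no cut points, and is not a circle. By Theorem~\ref{thm:main} it has an edge $e$, with distinct ends $a,b$, and some arc $\beta$ joins $a$ to $b$ in $X\setminus e$.

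Let $A$ be $\Cl(e)$ prolonged slightly along $\beta$ at both ends, and let $B$ be $\beta$ prolonged slightly along $e$ at both ends. Root both trees in $e$. Both have pinches at $a$ and $b$. Trees $A',B'$ close to them thus contain $a,b$, and satisfy $A'[a,b]=\Cl(e)\ne B'[a,b]$. A homeomorphism taking one root to the other preserves $e$ and $\{a,b\}$, so it cannot carry either tree into the other. This contradicts the last statement of Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
By \cite{EH}, such a metric exists if every nondegenerate subcontinuum $K$ contains uncountably many locally separating points of $X$. Let $\alpha\sub X$ be an arc joining two points of $K$. If $\alpha$ shares an arc with a cyclic element $Q$, then $\pi_Q[K]=K\cap Q$ is nondegenerate. So it contains a subarc of an edge of $Q$, whose points locally separate $X$. Otherwise each interior point of $\alpha$ separates its ends in $X$, and hence belongs to $K$.
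\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3conn}]
Finite graphs are covered by Theorem~\ref{thm:examples}. Conversely, the image of a $3$-connected graph lies in one cyclic element $Q$, since any two of its edges lie on a common cycle. Take $F$ as in Theorem~\ref{thm:main}(2), with $\eta$ less than the distance between some two vertices. A vertex outside $F$ would be separated from one of those two by a pair of points. But any two vertices are joined by three independent paths. So all vertices lie in $F$.
\end{proof}

\appendix

\section{Continua with a generic chain}\label{sec:examples}

We prove Theorem~\ref{thm:examples}. The construction imitates that of the Wa\.zewski dendrites.

A \emph{string} is the closure of a sequence of circles, each touching the next at one point, which shrink to a point. Its \emph{ends} are the limit point and a non-touching point of the first circle. Let $\Gamma$ be a finite connected graph without cut points, possibly with one edge replaced by a string. We view the touching points as vertices, and fix a countable dense set of non-vertex points of $\Gamma$, called \emph{junctions}.

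Glue countably many \emph{pieces} at junctions, in a tree pattern. Each piece is a copy of $\Gamma$ or a \emph{whisker}, that is, an arc with a junction at one end only. The other end is its \emph{tip}. We require each junction to lie on infinitely many whiskers and, for each edge $e$ of $\Gamma$, on the edge $e$ of infinitely many copies of $\Gamma$. Give the pieces geodesic metrics with summable diameters, and let $X$ be the completion of their union. This is a Peano continuum, the copies of $\Gamma$ are cyclic elements, and the interiors of the whiskers have dense union.

Let $Y$ range over the finite connected unions of pieces. The natural retractions $\pi_Y\colon X\to Y$ converge uniformly to the identity, and $X$ is the inverse limit of the spaces $Y$. Working outward one piece at a time, we see that $\Homeo(X)$ is transitive on whiskers, and that:
\begin{itemize}
\item[$(*)$] if $Y\sub Y_0\cap Y_1$, any homeomorphism $g$ of $Y$ which preserves each piece and the set of junctions extends to a homeomorphism of $X$ which permutes the pieces, commutes with $\pi_Y$, and satisfies $g[Y_0]\cap Y_1=Y$.
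\end{itemize}

Suppose that $Y$ contains a copy of $\Gamma$. A \emph{subdivision} is a finite set $F\sub Y$, without tips, which cuts $Y$ into \emph{cells} that are arcs or pairwise disjoint strings. A \emph{schedule} for $F$ is a function $t\colon Y\to[0,1]$ such that:
\begin{enumerate}
\item $t$ is continuous and piecewise strictly monotone on each closed edge and whisker;
\item for $s<1$ the set $\{t\le s\}$ is a continuum containing no circle and no tip, and $\{t=0\}$ is a single point, interior to a whisker;
\item $t$ maps $F$ injectively into $(0,1)$;
\item the ends of each string cell are consecutive in this ordering of $F$, and $t$ is monotone on an arc joining them in the cell.
\end{enumerate}
The sets $\{t\le s\}$ form a chain $\cC_t$ on $Y$. The \emph{type} of $t$ consists of the ordering of $F$ and, for each point of $F$, the cell through which it is first reached.

\begin{lemma}\label{lem:schedules}
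Let $\bU\sub\Phi(X)$ be nonempty and open. For all large $Y$ and all fine subdivisions of $Y$, there is a schedule $t$ such that every chain whose $\pi_Y$-image is close to $\cC_t$ belongs to $\bU$.
\end{lemma}

\begin{proof}
Take a chain in $\bU$ rooted inside a whisker, and its image $\cC$ in a large $Y$. Given a fine subdivision $F$, move the root slightly if it lies in $F$. List $F$ in the order in which $\cC$ reaches its points. Since the members of $\cC$ are connected, ties can be broken so that each point shares a cell with the root or with an earlier point. Select such a cell for each point. Then move the later end of each string cell to the position just after the other end, and select the string for it.

Give the points of $F$ increasing values, and let $t$ increase along an arc through each selected cell, starting from $0$ at the root. On each remaining arc, let $t$ rise from the ends to a single maximum $1$, placed at the tip if there is one. Then $t$ is a schedule, and the distance from $\cC_t$ to $\cC$ tends to zero with the size of the cells. As $\pi_Y$ is close to the identity, the lemma follows.
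\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We verify the conditions of Fact~\ref{fact:rosendal}. Given $\eps$ and $\bU$, take $Y,F,t$ as in Lemma~\ref{lem:schedules}, such that the $\pi_Y$-preimage of each cell has diameter less than $\eps$. Let $\bV\sub\bU$ consist of the chains whose image is very close to $\cC_t$.

Let $\bW_0,\bW_1\sub\bV$ be nonempty and open. The lemma gives corresponding schedules $t_i$ on $Y_i\supseteq Y$, for subdivisions containing $F$. Their restrictions to $Y$ have the same type as $t$. To see this, fold each string cell onto an arc. For $s<1$ not in $t[F]$, the set $\{t\le s\}$ becomes a subtree of a finite graph, and contains a neighborhood of each of its points in $F$. All nearby continua then contain the same points of $F$ and the same cells with both ends in $F$. Together with the cell of the root, these data for finitely many $s$ determine the type.

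After composing $t_0$ with an increasing homeomorphism of $[0,1]$, we may assume that $t_0$ and $t_1$ agree on $F$ and on the touching points of the string cells of $Y$. This is possible because each string cell is crossed between two consecutive values of $F$. On each arc cell, the two functions are both monotone, or both have a single interior maximum $1$, or both have a single interior minimum $0$. On each circle of a string cell, each function is monotone on one half and has a single maximum $1$ on the other. So $t_0=t_1\circ g_0$ on $Y$, for a homeomorphism $g_0$ which fixes $F$ and preserves each cell.

Perturb $g_0$ on each of these arcs to get a homeomorphism $g$ which also preserves the set of junctions, with $t_1\circ g$ uniformly close to $t_0$. Define $t_0'$ on $Y_0$ as follows. On $Y$ it is $t_1\circ g$. On the part of $Y_0$ hanging from $Y$ at a junction $z$, it is $\psi_z\circ t_0$, where $\psi_z$ is a homeomorphism of $[0,1]$ near the identity which takes $t_0(z)$ to $t_1(g(z))$. The sublevel sets of $t_0'$ form a chain close to $\cC_{t_0}$.

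Extend $g$ by $(*)$. The extension is an $\eps$-homeomorphism. The functions $t_0'\circ g^{-1}$ on $g[Y_0]$ and $t_1$ on $Y_1$ agree on the intersection $Y$. The sublevel sets of their union form a chain on $g[Y_0]\cup Y_1$, and any continuation of it to a chain on $X$ belongs to $g\cdot\bW_0\cap\bW_1$.

For topological transitivity, let $\bW_0,\bW_1$ be arbitrary nonempty open sets, with schedules $t_0,t_1$. After applying a homeomorphism, both start in the same whisker. Repeat the last three paragraphs with $Y$ equal to this whisker and $F$ consisting of its junction.
\end{proof}

\end{document}
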